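\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Existence and uniqueness of covariant MUBs]{Existence and uniqueness of covariant mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complete sets of mutually unbiased bases (MUBs) are conjectured to exist only in prime-power dimensions, and their uniqueness in prime dimensions is open. We study both problems for symmetric sets, with no assumption on the group, on the entries of the vectors, or on an underlying phase-space. We prove that if a complete set in a nonsquare dimension $d\neq20$ is a single orbit of a group of unitaries, then $d$ or $d+1$ is a prime power. Previously only odd dimensions had been treated. We also prove that in prime dimension every complete set invariant under an irreducible group is the standard one. The main step here is a $p$-adic proof that, for primes $p\geq5$, the cubic phases of Alltop are the only unimodular sequences of length $p$ with a flat ambiguity function.
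\end{abstract}

\maketitle

\section{Introduction}

A Hilbert space of dimension $d$ contains at most $d+1$ mutually unbiased bases (MUBs), and complete sets of $d+1$ bases exist when $d$ is a prime power \cite{WF}. It is conjectured that they exist in no other dimension \cite{MW}. Recent computer-assisted preprints settle $d=6$ \cite{OAI,CWT}. No other dimension has been excluded, although for $d=10$ some particular bases are known not to extend to a complete set \cite{YLLD}. Uniqueness in prime dimension is known for $d\leq5$ \cite{BWB} and is open in general.

Carmeli, Schultz and Toigo \cite{CST} classified the complete sets that are labeled by the lines of a plane over a finite field and are covariant under its translations. They found that, once the labels are forgotten, all these sets are unitarily equivalent. In that setting the field, the plane and the group action are given in advance. Our question is whether symmetry alone forces such a structure to be present.

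Following Zhu \cite{Zhu1}, we call a complete set \emph{covariant} if its $d(d+1)$ states form one orbit of a group of unitaries. The sets of Wootters and Fields have this property. Zhu considered groups of the least possible order, for stabilizer MUBs \cite{Zhu1} and in prime dimensions \cite{Zhu2}. The closest earlier result is phrased in terms of orthogonal decompositions of matrix algebras, which include complete sets of MUBs as a special case \cite{KT,BSTW}. Ivanov \cite{Iv} proved an analogue of Wagner's theorem on line-transitive affine planes \cite{Wag}, which implies that an \emph{odd nonsquare} dimension with a covariant set is a prime power. To our knowledge, even dimensions have remained open.

Our first result, Theorem \ref{teo:dim}, applies to both parities: if a covariant set exists in a nonsquare dimension $d\neq20$, then $d$ or $d+1$ is a prime power. Thus the prime-power conjecture holds for covariant sets outside an explicit set of dimensions of density zero. The first new cases are $d=14,34,38,44,50,54,56$. In even dimension an involution may permute the bases in many ways. We show that it nevertheless singles out one basis, and we derive from this enough restrictions to apply the classification of finite simple groups.

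Our second result, Theorem \ref{teo:prime}, concerns prime dimensions and needs less symmetry: a complete set invariant under \emph{any} irreducible group is the standard one. This extends the equivalence theorem of \cite{CST} in prime dimension. The difficult case is that of a Weyl--Heisenberg orbit of $p$ bases, as in Alltop's construction \cite{All,DBPCZ}. Theorem \ref{teo:alltop} shows that Alltop's cubic phases are the only fiducial vectors of such orbits for $p\geq5$. For vectors whose entries are $p$-th roots of unity, this follows from the theorem of Gluck, Hiramine, and R\'onyai and Sz\H onyi on planar functions \cite{Gl,Hi,RS}. We allow arbitrary phases and obtain the missing arithmetic from a family of $p$-adic norms.

The paper is organized as follows. Sections \ref{sec:sym} and \ref{sec:trans} collect elementary facts on symmetries and translations. They follow familiar arguments for affine planes, and we claim no novelty for them or for the odd case of Theorem \ref{teo:dim}. Section \ref{sec:inv} studies involutions, and Section \ref{sec:dim} proves Theorem \ref{teo:dim}. Section \ref{sec:prime} treats prime dimensions and does not use the classification. Appendix \ref{app:simple} states the facts on simple groups that we quote, and Appendix \ref{app:norm} develops the $p$-adic norms.

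{\bf Notations.} Throughout, $d\geq2$, and $n_2$ is the largest power of $2$ dividing $n$. For a group $G$, we write $G_x$ for a stabilizer, $C_G(z)$ for a centralizer and $z^G$ for a conjugacy class. The subgroup generated by the $2$-elements of $G$ is $O^{2'}(G)$. Elements of ${\rm PU}(d)$ are identified with unitary representatives when the phase is irrelevant.

\section{Symmetries of a complete set}\label{sec:sym}

A \emph{state} is a rank-$1$ orthogonal projection on $\C^d$, and we regard an orthonormal basis as a set of $d$ states.

\begin{definition}
A \emph{complete set} is a set $\mm$ of $d+1$ bases such that $\tr PQ=1/d$ whenever the states $P,Q$ belong to different bases. We write $Y$ for the set of all its states. Its \emph{symmetry group} $G$ consists of the elements of ${\rm PU}(d)$ that permute $Y$ by conjugation. We call $\mm$ \emph{covariant} if $G$ is transitive on $Y$.
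\end{definition}

Let $\mathcal{A}_B$ be the space of traceless operators that are diagonal in the basis $B$. For $B\in\mm$ these spaces are pairwise orthogonal, so a count of dimensions gives
\begin{equation}\label{eq:dec}
M_d(\C)=\C1\oplus\bigoplus_{B\in\mm}\mathcal{A}_B\,.
\end{equation}
Hence $G$ acts faithfully on $Y$ and is finite. It preserves orthogonality, so it also permutes the bases. For $g\in G$, let $r(g)$ be the number of bases and $s(g)$ the number of states fixed by $g$.

\begin{proposition}\label{prop:trace}
For every $g\in G$,
\begin{equation}\label{eq:trace}
|\tr g|^2=s(g)-r(g)+1\,.
\end{equation}
The group $G$ is irreducible if and only if $G_B$ is transitive on $B$ for every $B\in\mm$. In particular, $G$ is irreducible if $\mm$ is covariant.
\end{proposition}
\begin{proof}
Conjugation by $g$ has trace $|\tr g|^2$ on $M_d(\C)$, and computing this trace in \eqref{eq:dec} gives \eqref{eq:trace}. Averaging over $G$, we find that the commutant of $G$ has dimension $|Y/G|-|\mm/G|+1$. The other claims follow.
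\end{proof}

\begin{proposition}\label{prop:two}
Let $g\in G$.
\begin{enumerate}[(a)]
\item If $g$ moves some basis, then $|\tr g|\leq\sqrt d$.
\item If $g$ fixes states in two different bases, then every basis fixed by $g$ contains exactly $n=|\tr g|\geq1$ fixed states. Moreover, either $n=1$ or $r(g)=n+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) In a basis moved by $g$, all diagonal entries of $g$ have modulus $1/\sqrt d$.

(b) States in different bases are not orthogonal, so $g$ has the same eigenvalue on all its fixed states. Normalize this eigenvalue to $1$. In a fixed basis $g$ is a monomial matrix, so $\tr g$ counts the fixed states of that basis. Now \eqref{eq:trace} reads $(n-1)(n+1-r(g))=0$.
\end{proof}

\section{Translations and stabilizer sets}\label{sec:trans}

\begin{definition}
A complete set is a \emph{stabilizer set} if its bases are the joint eigenbases of $d+1$ subgroups that partition an irreducible elementary abelian subgroup of ${\rm PU}(d)$ of order $d^2$.
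\end{definition}

The dimension of a stabilizer set is a prime power. If $d=p$ is an odd prime, the group is generated by the clock and shift operators, up to unitary equivalence. We then obtain the \emph{standard set}, formed by the coordinate basis of $\C^{\F_p}$ and the $p$ bases
\[
\{p^{-1/2}\omega^{ax^2+bx}\mid b\in\F_p\}\,,\qquad a\in\F_p\,,\quad\omega=e^{2\pi i/p}\,.
\]

Let $K$ be the kernel of the action of $G$ on $\mm$. Let $T_B$ be the kernel of the action of $K$ on the basis $B$, and put $T=\bigcup_BT_B$. We call the elements of $T$ \emph{translations}.

\begin{proposition}\label{prop:T}
\begin{enumerate}[(a)]
\item An element of $K\setminus T$ fixes exactly one state in each basis. A nontrivial element of $T_B$ is traceless and fixes no state outside $B$.
\item $T$ is a normal subgroup of $G$, and $T/T_B$ acts freely on $B$.
\item If $|T|=d^2$, then $\mm$ is a stabilizer set.
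\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $1\neq g\in K$. Suppose $g$ fixes states in two bases. Then Proposition \ref{prop:two} gives $n=1$, because $n=d$ would mean $g=1$. Otherwise some basis has no fixed state, so $\tr g=0$. Then $s(g)=d$ by \eqref{eq:trace}, and all fixed states lie in one basis.

(b) If $g\in T_B$ and $h\in T\setminus T_B$, then $gh$ fixes no state of $B$, so $gh\in T$ by (a). The rest is clear.

(c) By (b), $|T_B|\geq d$ for all $B$. The groups $T_B$ are normal in $K$ and intersect pairwise trivially, so different ones commute. Each $T_B$ therefore centralizes $T\setminus T_B$, which generates $T$. Thus $T$ is abelian.

Let $g\in T_B$ have prime order $p$, and let $1\neq h\in T_{B'}$ with $B'\neq B$. Then $gh\in T_{B''}$ with $B''\neq B'$, so $h^p=(gh)^p\in T_{B'}\cap T_{B''}=1$. Hence $T$ is elementary abelian. Its elements are orthogonal for the trace product. So $T$ spans $M_d(\C)$, and $T_B$ spans the operators diagonal in $B$.
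\end{proof}

\begin{proposition}\label{prop:K}
If $\mm$ is covariant and $K\neq1$, then $\mm$ is a stabilizer set.
\end{proposition}
\begin{proof}
Suppose $T=1$. Then every nontrivial element of $K$ fixes exactly one state of a given basis $B$. Counting these fixed states gives $\sum_O(|K|-|O|)=|K|-1$, where $O$ runs over the $K$-orbits in $B$. Every nonzero term is at least $|K|/2$, so there is only one, and it has $|O|=1$. This state is then fixed by $G_B$, a contradiction.

So all the groups $T_B$ have the same order $h\geq2$, and $|T|=1+(d+1)(h-1)$. The integer $|T|/h=d+1-d/h$ divides $d$ and exceeds $d/2$. Hence $h=d$ and $|T|=d^2$.
\end{proof}

\begin{proposition}\label{prop:ab}
Suppose $\mm$ is covariant and $K=1$. If $G$ has an abelian minimal normal subgroup $N$, then $|N|=d+1$. In particular, $d+1$ is a prime power.
\end{proposition}
\begin{proof}
$N$ is an $\ell$-group for some prime $\ell$. Its orbits on $\mm$ have a common size greater than $1$, so $\ell\mid d+1$. The orbits of $N_B$ on $B$ have a common size dividing $d$, so they are trivial. As $N$ is abelian, $N_B$ thus fixes all the states of every basis in the $N$-orbit of $B$. By Proposition \ref{prop:two}(b), $N_B=1$. Hence $|N|$ divides $d+1$, and $|\tr g|=1$ for $1\neq g\in N$.

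By Clifford's theorem, the irreducible constituents of $N$ have a common multiplicity $e$ and a common degree. This degree divides both $d$ and $|N|$, so it is $1$. The commutant of $N$ therefore has dimension
\[
ed=(d^2+|N|-1)/|N|\,.
\]
So $d$ divides $|N|-1$, and $|N|=d+1$.
\end{proof}

\section{Involutions and their centers}\label{sec:inv}

In this section we assume that \emph{$\mm$ is covariant, $d$ is not a square and $K=1$}. Since $d(d+1)$ divides $|G|$, the group $G$ contains involutions.

\begin{proposition}\label{prop:center}
The dimension $d$ is even. Every involution $z\in G$ is traceless and fixes exactly $r(z)-1$ states, all of which lie in one basis.
\end{proposition}
\begin{proof}
Represent $z$ by a Hermitian unitary. In a basis moved by $z$, its diagonal entries are $\pm1/\sqrt d$. Since $\tr z$ is an integer and $\sqrt d$ is irrational, $\tr z=0$, and so $d$ is even. Now apply \eqref{eq:trace} and Proposition \ref{prop:two}(b).
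\end{proof}

Together with Proposition \ref{prop:K}, this recovers Ivanov's theorem for MUBs: \emph{in odd nonsquare dimension, every covariant set is a stabilizer set}.

\begin{definition}
The \emph{center} $B(z)$ of an involution $z$ is the basis that contains its fixed states. If $z$ fixes no state, then $r(z)=1$, and $B(z)$ is the only basis fixed by $z$.
\end{definition}

The map $z\mapsto B(z)$ is $G$-equivariant, so $C_G(z)\leq G_{B(z)}$. Each basis is therefore the center of exactly
\[
\kappa(z)=|G_{B(z)}:C_G(z)|=|z^G|/(d+1)
\]
conjugates of $z$.

\begin{proposition}\label{prop:count}
\begin{enumerate}[(a)]
\item For every involution $z$, the dimension $d$ divides $\kappa(z)(r(z)-1)$.
\item $|G|_2\leq(d_2)^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The number $\kappa(z)(r(z)-1)$ counts the pairs formed by a state of a given basis $B$ and a conjugate of $z$ fixing it. The group $G_B$ is transitive on the $d$ states of $B$.

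(b) A Sylow $2$-subgroup fixes a basis $B$, since $d+1$ is odd. Any $2$-group acting on $d$ points has an orbit of size at most $d_2$. Using this three times, we pass to the stabilizer of a basis $B'\neq B$, then of a state of $B'$, then of a state of $B$. The resulting subgroup has index at most $(d_2)^3$. It contains no involution by Proposition \ref{prop:center}, so it is trivial.
\end{proof}

\begin{proposition}\label{prop:simple}
Suppose $d+1$ is not a prime power. Then $S\leq G\leq{\rm Aut}(S)$ for a nonabelian simple group $S$. For an involution $z\in S$, put $M=S_{B(z)}$.
\begin{enumerate}[(a)]
\item $C_S(z)\leq M<S$, and $|S:M|$ is odd.
\item If $z^G$ consists of at most two $S$-classes, then $d+1=|S:M|$. If $z^G=z^S$, then also $\kappa(z)=|M:C_S(z)|$.
\item If $C_S(z)$ has cyclic center, then $M\neq C_S(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:ab}, all minimal normal subgroups of $G$ are nonabelian. None of them fixes a basis, because $K=1$. If there were two, one would centralize an involution of the other and fix its center. So there is only one, say $N=S_1\times\dots\times S_k$ with simple factors $S_i$.

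Suppose $k\geq2$. The center of an involution of $S_1$ is fixed by $S_2,\dots,S_k$. By transitivity, each basis is moved by at most one factor. So $d+1\geq10$, and $S_1$ fixes at least half of the bases. A nontrivial orbit of $S_1$ is an orbit of $N$, and its size divides $d+1$. Hence $S_1$ has an element $y$ of odd prime order $\ell$ with $\ell\mid d+1$. In each basis fixed by $y$, the number of fixed states is congruent to $-1$ modulo $\ell$, so it is neither $0$ nor $1$. Proposition \ref{prop:two} gives
\[
(d+1)/2\leq r(y)=|\tr y|+1\leq\sqrt d+1\,,
\]
which is false for $d\geq9$. Thus $N=S$ is simple and $C_G(S)=1$.

Item (a) is now clear. For (b), the map $z^G\to\mm$ is onto and equivariant, so $S$ has at most two orbits on $\mm$. Their number divides the odd number $d+1$, so $S$ is transitive.

For (c), suppose $M=C_S(z)$. Then $z$ is the only central involution of $M$, so $G_{B(z)}$ centralizes $z$ and $\kappa(z)=1$. Since $r(z)\leq d$, Proposition \ref{prop:count}(a) gives $r(z)=1$. Every conjugate of $z$ in $M$ then has center $B(z)$, and so equals $z$. As $M$ has odd index, this contradicts (S1) of Appendix \ref{app:simple}.
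\end{proof}

\section{The dimension of a covariant set}\label{sec:dim}

\begin{theorem}\label{teo:dim}
Suppose $d$ is not a perfect square and $d\neq20$. If $\C^d$ has a covariant complete set of MUBs, then $d$ or $d+1$ is a prime power.
\end{theorem}
\begin{proof}
Assume that neither $d$ nor $d+1$ is a prime power. Then $K=1$ by Proposition \ref{prop:K}, so all of Section \ref{sec:inv} applies. We exclude each simple group $S$ in turn. For a chosen involution $z\in S$ we write $M=S_{B(z)}$, $r=r(z)$ and $\kappa=\kappa(z)$. The labels (S2)--(S5) refer to Appendix \ref{app:simple}.

\smallskip
\emph{Step 1: maximal centralizers.} By Proposition \ref{prop:simple}(a),(c), no involution of $S$ has a centralizer that is maximal and has cyclic center. By (S2) and the classification, the following groups remain:
\begin{itemize}
\item[-] $A_6$, $A_7$, and $A_n$ with $n\geq9$;
\item[-] $M_{22}$, $M_{23}$ and $M_{24}$;
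\item[-] $\PSL_n(q)$ with $q$ odd and $n=3$ or $n\geq5$;
\item[-] the groups of Lie type in characteristic $2$ covered by (S5).
\end{itemize}
The last family includes $A_5\cong\PSL_2(5)$, $\PSL_2(7)$ and $A_8$.

\smallskip
\emph{Step 2: alternating groups.} Let $n\geq9$ and $z=(12)(34)$. Then $M$ contains the alternating group on the last $n-4$ points. By Jordan's theorem on $3$-cycles, $M$ is not primitive. It cannot be transitive and imprimitive either, since these $n-4>n/2$ points would lie in one block. So $M$ has an orbit of length $4$, and so does $S_B$ for every $B\in\mm$. But an involution moving $4\lfloor n/4\rfloor$ points has a centralizer with no invariant $4$-set. This contradicts Proposition \ref{prop:simple}(a).

For $n=6$ and $n=7$, the number $d+1$ divides $|z^G|$, which is $45$ and $105$ respectively. Also $d$ divides $|G|$. Under our assumptions this leaves only $n=7$ and $d=14$. Then $M\cong\PSL_2(7)$, whose involution centralizers have order $8$, whereas $|C_S(z)|=24$.

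\smallskip
\emph{Step 3: Mathieu groups.} Take $z$ central in a Sylow $2$-subgroup of $S$. Then $d+1$ divides $|z^G|$, which is $1155$, $3795$ and $11385$ for the three groups \cite{Atlas}. Since $|S|_2\geq2^7$, Proposition \ref{prop:count}(b) gives $8\mid d$. Hence
\[
d\in\{8,\,32,\,104,\,344,\,384,\,1264,\,11384\}\,.
\]
The first two values are prime powers, and $104$, $344$, $1264$, $11384$ do not divide $|G|$. The value $384$ occurs only for $M_{22}$. A subgroup of index $385$ in $M_{22}$ would have index $5$ in the maximal subgroup $2^4{:}A_6$, which is impossible.

\smallskip
\emph{Step 4: projective planes.} Suppose $S=\PSL_3(q)$, with $q$ even or odd, acts on $\mm$ as on the points or the lines of its projective plane. Then $d=q^2+q$. Our assumptions exclude $q=2$ and $q=4$. By (S3), the projective representation of $S$ on $\C^d$ is the nontrivial constituent of the permutation representation on $\mm$. An involution therefore has $|\tr z|=r-1\geq q$, contrary to Proposition \ref{prop:center}.

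\smallskip
\emph{Step 5: $\PSL_n(q)$ with $q$ odd.} Let $z$ be the image of ${\rm diag}(-1,-1,1,\dots,1)$, so that $z^G=z^S$. The preimage of $M$ in $\SL_n(q)$ contains $\SL(W)$, where $W$ is the larger eigenspace, and $\dim W>n/2$.

Suppose this preimage is irreducible. By Clifford's theorem, so is its normal subgroup generated by root subgroups. By (S4), this subgroup is $\SL_n(q)$ or $\Sp_n(q)$. The first is impossible because $M<S$. The second needs $n\geq6$, and then $\SL(W)$ contains transvections with the same center and different axes, which $\Sp_n(q)$ does not.

So $M$ fixes an eigenspace of $z$, and it lies in a parabolic subgroup with Levi factor $C_S(z)$. This factor has cyclic center and acts irreducibly on the unipotent radical. By Proposition \ref{prop:simple}(c), $M$ is the whole parabolic subgroup. For $n=3$ we are in Step 4.

For $n\geq5$, the number $d+1$ is the Gaussian binomial coefficient $\binom n2_q$, and $\kappa$ is a power of $q$. Since $d/q$ is prime to $q$, Proposition \ref{prop:count}(a) shows that $d/q$ divides $r-1$. However, counting the $2$-spaces fixed by $z$ gives
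\[
0<r-1=\binom{n-2}{2}_q+(q+1)\frac{q^{n-2}-1}{q-1}<2q^{2n-8}+2q^{n-2}<q^{2n-5}\leq d/q\,.
\]

\smallskip
\emph{Step 6: characteristic $2$.} Take $U$, $q$, $z$ and $P_0$ as in (S5). Since $M\geq C_S(z)\geq U$, there is a parabolic subgroup $P$ with $O^{2'}(P)\leq M\leq P$. It contains both $N_S(U)$ and $O^{2'}(P_0)$, hence $P_0$. Moreover $P=MP_0$, so $t=|P:M|$ divides $|P_0:C_S(z)|=q-1$. By Proposition \ref{prop:simple}(b),
\[
d+1=t\,|S:P|\equiv t\pmod q\,.
\]

Suppose $S$ has rank one. If $t=1$, then $d=|U|$ is a prime power. So $t>1$. The involution $z$ fixes one point of $S/P$ and all $t$ points of $S/M$ above it. Thus $r=t$ and $\kappa=(q-1)/t$. Then $0<\kappa(r-1)<q<d$, contrary to Proposition \ref{prop:count}(a).

Suppose $S$ has rank at least two, so that $|U|\geq q^3$. If $t>1$, then $d_2<q$, contrary to Proposition \ref{prop:count}(b). Hence $M=P$.

If $P$ is maximal, then $d_2=q$, except that $d_2=q^2$ for unitary groups. The bound $|U|\leq(d_2)^3$ leaves only $\PSL_3(q)$, which is Step 4, and $\PSU_4(q)$. In the latter case $\mm$ corresponds to the isotropic points, and
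\[
d=q^5+q^3+q^2\,,\qquad\kappa=q-1\,,\qquad r-1=q^2(q+1)\,.
\]
Again $0<\kappa(r-1)<d$.

If $P$ is not maximal, then $S=\PSL_n(q)$ and $\mm$ corresponds to the incident point-hyperplane pairs. Write $[m]=(q^m-1)/(q-1)$. Then $d+1=[n][n-1]$ and $\kappa=q-1$, and the transvection $z$ fixes $r=[n-1]+q[n-2]^2$ pairs. Thus
\[
\kappa r<q^{n-1}(1+[n-2])\leq q^{n-1}[n-1]<d+1\,.
\]
So $0<\kappa(r-1)<d$ once more, and the proof is complete.
\end{proof}

\begin{remark}
By Theorem \ref{teo:dim}, only $O(x/\log x)$ dimensions $d\leq x$ admit a covariant set. This order is attained by the primes. If $G$ is solvable, the conclusion of the theorem holds for every $d$, by Propositions \ref{prop:K} and \ref{prop:ab} alone.
\end{remark}

\section{Alltop functions and uniqueness in prime dimension}\label{sec:prime}

Let $p$ be an odd prime and $\omega=e^{2\pi i/p}$. We use the absolute value $|\cdot|_p$, the number $\eps=|\omega-1|_p$, the difference operator $D$ and the norms $\|\cdot\|_\rho$ of Appendix \ref{app:norm}. Put $\rho_0=\sqrt\eps$.

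\begin{definition}
A function $g:\F_p\to\C\setminus\{0\}$ is \emph{perfect} if
\[
\sum_xg(x+a)/g(x)=0\qquad\text{for all }a\neq0\,.
\]
\end{definition}

Expanding $D^j$ in shifts, we see that a perfect function satisfies
\begin{equation}\label{eq:perf}
\sum_x\frac{D^jg(x)}{g(x)}=(-1)^jp\qquad(0\leq j\leq p-1)\,.
\end{equation}

Haagerup \cite{Ha} proved that there are finitely many perfect functions up to scalars, using an uncertainty principle. The next result is a $p$-adic argument in the same spirit.

\begin{proposition}\label{prop:int}
If $g$ is perfect and $g(0)=1$, then $\|g\|_{\rho_0}=1$.
\end{proposition}
\begin{proof}
Let $\rho\in(\rho_0,1)$ lie in the value group. Choose scalars with $\|\alpha g\|_\rho=\|\beta/g\|_\rho=1$. By submultiplicativity, $|\alpha\beta|_p\leq1$. Let $F_1$ and $F_2$ be the reductions of $\alpha g$ and $\beta/g$ given by Proposition \ref{prop:norm}(c). They are nonzero, of degrees $m_1$ and $m_2$, say.

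Suppose $j=m_1+m_2-(p-1)\geq0$. Then $(\partial^jF_1)F_2$ has degree exactly $p-1$. By \eqref{eq:perf},
\[
|\alpha\beta p|_p=\rho^{j+p-1}\geq\rho^{2(p-1)}>|p|_p\,,
\]
a contradiction. So $m_1+m_2<p-1$, and $F_1F_2$ has degree $m_1+m_2$. But $F_1F_2$ is constant, so $m_1=0$. This means that $|D^jg(0)|_p<\rho^j$ for $1\leq j\leq p-1$. Now let $\rho$ decrease to $\rho_0$.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose $\omega^{ex^2}h(x)$ is perfect, where $0\neq e\in\F_p$, $h(0)=1$ and $\|h-1\|_{\rho_0}<1$. Then $h(x)=\omega^{bx}$ for some $b\in\F_p$.
\end{proposition}
\begin{proof}
We first prove a claim. \emph{Suppose $\omega^{ex^2}h(x)$ is perfect, $h$ is not constant, and $h(0)=\|h\|_\rho=1$ for some $\rho\in[\eps,\rho_0)$. Then there is $c\in\C$ with}
\begin{equation}\label{eq:eigen}
\|Dh-ch\|_\rho<|c|_p=\|Dh\|_\rho\,.
\end{equation}

Put $z_j=D^jh/h$. Multiplication by $h$ is an isometry, so $\|z_j\|_\rho\leq\rho^{j-1}\|z_1\|_\rho$ for $j\geq1$. Write $\hat u(a)=\sum_x\omega^{2eax}u(x)$. For $a=1,\dots,p-1$, insert $h(x+a)=\sum_j\binom ajD^jh(x)$ in the definition of a perfect function and divide by $a$. The term $j=0$ vanishes, and we get
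\[
\hat z_1(a)+E(a)=0\,,\qquad E(a)=\sum_{j=2}^{p-1}\frac1j\binom{a-1}{j-1}\hat z_j(a)\,.
\]
Use the same formula to define $E(0)$, and let $\sigma=\eps/\rho$. As a function of $a$, the binomial coefficient is an integer valued polynomial of degree $j-1$, so its $\sigma$-norm is at most $\sigma^{-(j-1)}$. By Proposition \ref{prop:norm}(b), the $j$-th term of $E$ has $\sigma$-norm at most $(\rho^2/\eps)^{j-1}\|\hat z_1\|_\sigma$. Hence $\|E\|_\sigma<\|\hat z_1\|_\sigma$.

The function $\hat z_1+E$ is supported at $0$, so it is the transform of a constant $c$. Transforming back gives $\|z_1-c\|_\rho<\|z_1\|_\rho$, which proves \eqref{eq:eigen}.

Now let $h$ be as in the statement, and let $\rho$ be the least number in $[\eps,1]$ with $\|h\|_\rho=1$. By continuity, $\rho<\rho_0$. Suppose $\rho>\eps$. By minimality, $|D^jh(0)|_p=\rho^j$ for some $1\leq j\leq p-1$, so \eqref{eq:eigen} holds with $|c|_p=\rho$. The polynomial
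\[
Q(X)=(1+X)^p-1=\prod_{b\in\F_p}\big(X-(\omega^b-1)\big)
\]
satisfies $Q(D)=0$ and $|Q(c)|_p=\rho^p$. Write $Q(c)-Q(X)=R(X)(c-X)$. The operator $R(D)$ has norm at most $\rho^{p-1}$, because $|p|_p\leq\rho^{p-1}$. Therefore
\[
\rho^p=\|Q(c)h\|_\rho=\|R(D)(c-D)h\|_\rho<\rho^p\,,
\]
a contradiction. So $\|h\|_\eps=1$.

By Proposition \ref{prop:norm}(b), $\|u\|_\eps$ is the largest absolute value of a coefficient in the expansion of $u$ in the characters $\omega^{bx}$. After multiplying $h$ by a character, we may assume that its coefficient at $b=0$ has absolute value $1$. The corresponding coefficient of $Dh$ is zero, so $\|Dh-ch\|_\eps\geq|c|_p$ for every $c$. By the claim, $h$ is now constant.
\end{proof}

\begin{theorem}\label{teo:alltop}
Let $p$ be an odd prime. Suppose $f:\F_p\to\C$ satisfies $|f(x)|=1$ for all $x$ and
\begin{equation}\label{eq:flat}
\Big|\sum_xf(x+a)\overline{f(x)}\,\omega^{bx}\Big|=\sqrt p\qquad\forall a\neq0,\ b\in\F_p\,.
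\end{equation}
Then $f(x+1)/f(x)=c\,\omega^{ex^2+bx}$ for some $c\in\C$ and $e,b\in\F_p$ with $e\neq0$. If $p\geq5$, then $f(x)=f(0)\,\omega^{C(x)}$ for a polynomial $C\in\F_p[x]$ of degree $3$.
\end{theorem}
\begin{proof}
For $a\neq0$, the function $g_a(x)=f(x+a)f(0)/(f(x)f(a))$ is unimodular, and its Fourier transform has constant modulus. So it is perfect, and $\|g_a\|_{\rho_0}=1$ by Proposition \ref{prop:int}. We reduce with $\varpi=\sqrt{\omega-1}$. Let $F$ be the reduction of $g_1$. Since
\[
g_a(x)=\prod_{i=0}^{a-1}g_1(x+i)/g_1(i)
\]
and shifts act trivially on reductions, $g_a$ reduces to $F^a$.

Put $y=\partial F/F$, so that $F^{-a}\partial^jF^a=(\partial+ay)^j1$. The number $p/(\omega-1)^{p-1}$ has residue $-1$. Hence \eqref{eq:perf} gives, for all $a\in\F_p\setminus\{0\}$,
\[
[t^{p-1}]\,(\partial+ay)^j1=\begin{cases}0&\text{if }0\leq j\leq p-2\,,\\1&\text{if }j=p-1\,.\end{cases}
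\]
The left side is a polynomial in $a$ of degree at most $j$, whose coefficient of $a^j$ is $[t^{p-1}]y^j$. For $j\leq p-2$ it has too many roots to be nonzero. For $j=p-1$ it vanishes at $a=0$, so it equals $a^{p-1}$. Therefore
\begin{equation}\label{eq:mom}
[t^{p-1}]y^j=0\quad(0\leq j\leq p-2)\,,\qquad[t^{p-1}]y^{p-1}=1\,.
\end{equation}

These relations play the role of Hermite's criterion in \cite{Gl,Hi,RS}. By the binomial theorem they also hold for $w=y-y(0)$. Write $w=\lambda t+\cdots$. The last relation gives $\lambda^{p-1}=1$, so $\lambda=2e$ with $0\neq e\in\F_p$. If $\mu t^m$ were the next nonzero term of $w$, with $2\leq m\leq p-1$, then
\[
[t^{p-1}]w^{p-m}=(p-m)\lambda^{p-m-1}\mu\neq0\,,
\]
contrary to \eqref{eq:mom}. Thus $y=y(0)+2et$.

The function $\gamma(x)=\omega^{ex^2}$ is perfect, so $\|\gamma\|_{\rho_0}=1$. Moreover, $\varpi^{-1}D\gamma/\gamma=\varpi^{-1}(\omega^{e(2x+1)}-1)$ reduces to $2et$. The reduction $H$ of $h=g_1/\gamma$ therefore satisfies $\partial H=y(0)H$. As $\partial$ is nilpotent and $H(0)=1$, we get $y(0)=0$ and $H=1$. This says that $\|h-1\|_{\rho_0}<1$, and Proposition \ref{prop:local} proves the first claim.

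If $p\geq5$, multiplying over all $x$ gives $c^p=1$, and the second claim follows by summing the exponents.
\end{proof}

\begin{theorem}\label{teo:prime}
Let $p$ be an odd prime. Every complete set of MUBs in $\C^p$ that is invariant under an irreducible group of unitaries is unitarily equivalent to the standard set.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:trace}, for each $B\in\mm$ some $g_B\in G_B$ permutes the states of $B$ cyclically. Its $p$-th power is scalar, so $g_B$ has order $p$. It either permutes the other $p$ bases cyclically or lies in $K$. In the second case it is a translation, by Proposition \ref{prop:T}(a).

Suppose two different $g_B$'s are not translations. Then $G$ is transitive on $\mm$, hence on $Y$. By Propositions \ref{prop:center} and \ref{prop:K}, $\mm$ is a stabilizer set, and we are done. So we may assume $T\neq1$.

Each $T_B$ acts freely on any other basis, so $|T_B|$ divides $p$. By Proposition \ref{prop:T}(b), $|T|$ divides $p^2$. If $|T|=p^2$, we conclude by Proposition \ref{prop:T}(c). Otherwise $T=T_{B_0}$ has order $p$ for some basis $B_0$. Then $g=g_{B_0}$ is not a translation, so it permutes the other bases cyclically. It normalizes $T$ and has order $p$, so it centralizes $T$ in ${\rm PU}(p)$.

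A generator $Z$ of $T$ is traceless and diagonal in $B_0$. After rescaling, its eigenvalues are all the $p$-th roots of unity. Replacing $g$ by a power and adjusting phases, we may identify $B_0$ with the coordinate basis of $\C^{\F_p}$, the operator $Z$ with multiplication by $\omega^x$, and $g$ with the shift. The remaining bases are then
\[
\{p^{-1/2}\omega^{bx}f(x+a)\mid b\in\F_p\}\,,\qquad a\in\F_p\,,
\]
for a unimodular function $f$. Their unbiasedness is condition \eqref{eq:flat}. By Theorem \ref{teo:alltop}, $f(x+a)/f(x)$ is a constant times $\omega^{aex^2+b_ax}$, with $e\neq0$. So multiplication by $1/f$ maps $\mm$ onto the standard set.
\end{proof}

\section{Conclusions}

We have proved the prime-power conjecture for covariant complete sets in every dimension $d\neq20$ such that $d$ is not a square and $d+1$ is not a prime power. In prime dimension, we have shown that any irreducible symmetry group forces the standard set. The phase-space assumed in \cite{CST} is then a consequence of symmetry.

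The general conjecture remains open, as do three cases for covariant sets. In square dimensions an involution need not be traceless, so the method of Section \ref{sec:inv} does not apply. When $d+1$ is an odd prime power, we have not excluded affine groups such as ${\rm AGL}_1(d+1)$, which also occur in Zhu's conjecture on sharply covariant MUBs \cite{Zhu2}. The value $d=20$ comes from the exceptional Schur multiplier of $\PSL_3(4)$. We make no claim that new complete sets exist in any of these cases.

\appendix

\section{Facts on finite simple groups}\label{app:simple}

Besides the classification, we use the following results. Here $S$ is a nonabelian finite simple group.

\smallskip
(S1) \emph{Glauberman's theorem} \cite{Gla}. An involution in a Sylow $2$-subgroup of $S$ is conjugate in $S$ to another element of that subgroup.

\smallskip
(S2) Each of the following groups has an involution whose centralizer is a maximal subgroup with cyclic center.
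\begin{itemize}
\item[-] The Tits group, and all sporadic groups except $M_{22}$, $M_{23}$ and $M_{24}$ \cite{Atlas}.
\item[-] $\PSL_2(q)$ with $q\geq11$ odd. The centralizer is dihedral.
\item[-] For $q$ odd, the groups $\PSL_4(q)$, $\PSU_n(q)$ with $n\geq3$, ${\rm PSp}_{2n}(q)$ with $n\geq2$, and ${\rm P}\Omega^\pm_{2n}(q)$ with $n\geq4$. Take an involution whose $(-1)$-eigenspace has dimension $2$, except in $\PSL_4(3)$, where we take the one with centralizer $(4\times A_6){:}2$.
\item[-] $\Omega_{2n+1}(q)$ with $q$ odd and $n\geq3$. Take an involution whose $(-1)$-eigenspace is a hyperplane.
\item[-] For $q$ odd, the groups ${}^2G_2(q)$ with $q\geq27$, $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$. The centralizers have types $2\times\PSL_2(q)$, $A_1A_1$, $A_1(q)A_1(q^3)$, $B_4$, $A_1A_5$, $A_1\,{}^2\!A_5$, $A_1D_6$ and $A_1E_7$, respectively.
\end{itemize}
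For the centralizers in groups of Lie type, see \cite[Table 4.5.1]{GLS}. For their maximality, see \cite[Section 3.5]{KL}, \cite[Chapter 8]{BHR} and \cite[Table 5.1]{LSS}.

\smallskip
(S3) Let $q\neq2,4$. Every nontrivial irreducible complex projective representation of $\PSL_3(q)$ has degree at least $q^2+q$. The only one of this degree is the nontrivial constituent of the permutation representation on the projective plane \cite{TZ}.

\smallskip
(S4) Let $q>2$. An irreducible subgroup of $\SL_n(q)$ generated by root subgroups of transvections is $\SL_n(q)$ or $\Sp_n(q)$ \cite{McL}.

\smallskip
(S5) Let $S$ be of Lie type in characteristic $2$, other than $\Sp_4(2)'\cong A_6$, $G_2(2)'\cong\PSU_3(3)$ and the Tits group. Let $U$ be a Sylow $2$-subgroup, and let $Z$ be a long root subgroup in its center (the whole center in rank one). Put $q=|Z|$ and $P_0=N_S(Z)$, and let $1\neq z\in Z$. The following facts are standard \cite[Chapters 2 and 3]{GLS}.
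\begin{itemize}
\item[-] $P_0$ is parabolic, $O^{2'}(P_0)\leq C_S(z)\leq P_0$, and $|P_0:C_S(z)|=q-1$.
\item[-] $P_0$ is maximal unless $S=\PSL_n(q)$ with $n\geq3$. In that case it is the stabilizer of an incident point-hyperplane pair.
\item[-] The ${\rm Aut}(S)$-orbit of $z$ is a single $S$-class, except for $\Sp_4(q)$ and $F_4(q)$, where it consists of two.
\item[-] Every subgroup containing $U$ lies between $O^{2'}(P)$ and $P$ for some parabolic subgroup $P$ (Tits' lemma).
\item[-] By the Bruhat decomposition, $|S:P|\equiv1\pmod q$ for every parabolic subgroup $P$. If $S$ has rank at least two and $P\geq P_0$ is maximal, then $(|S:P|-1)_2$ is $q^2$ for $S=\PSU_n(q)$, and $q$ otherwise.
\end{itemize}

\section{$p$-adic norms of functions on $\F_p$}\label{app:norm}

Fix an extension $|\cdot|_p$ of the $p$-adic absolute value to $\C$, and let $k$ be its residue field. Its value group is divisible, hence dense in the positive reals. We have $|\omega^b-1|_p=\eps$ for all $b\neq0$, and $\eps^{p-1}=|p|_p$.

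For $u:\F_p\to\C$, put $Du(x)=u(x+1)-u(x)$. For $\eps\leq\rho\leq1$, define
\[
\|u\|_\rho=\max_{0\leq j\leq p-1}|D^ju(0)|_p\,\rho^{-j}\,.
\]
In particular, $\|u\|_1=\max_x|u(x)|_p$. On the ring $k[t]/(t^p)$, we write $\partial$ for the derivative and $[t^{p-1}]$ for the coefficient of $t^{p-1}$.

\begin{proposition}\label{prop:norm}
\begin{enumerate}[(a)]
\item We have
\[
\|Du\|_\rho\leq\rho\|u\|_\rho\,,\qquad\|uw\|_\rho\leq\|u\|_\rho\|w\|_\rho\,,\qquad\Big|\sum_xu(x)\Big|_p\leq\rho^{p-1}\|u\|_\rho\,.
\]
If $\rho<1$ and $u(0)=\|u\|_\rho=1$, then $\|1/u\|_\rho=1$.
\item If $b\neq0$ and $\hat u(a)=\sum_x\omega^{bax}u(x)$, then $\|\hat u\|_{\eps/\rho}=\rho^{p-1}\|u\|_\rho$.
\item Let $\rho=|\varpi|_p\in(\eps,1)$. For $\|u\|_\rho\leq1$, let $c_j\in k$ be the residue of $\varpi^{-j}D^ju(0)$, and define the \emph{reduction} of $u$ to be
\[
\tilde u=\sum_{j=0}^{p-1}c_j\frac{t^j}{j!}\in k[t]/(t^p)\,.
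\]
Reduction is a ring homomorphism with kernel $\{u\mid\|u\|_\rho<1\}$. It is invariant under shifts and turns $\varpi^{-1}D$ into $\partial$. The residue of $\varpi^{-(p-1)}\sum_xu(x)$ is $-[t^{p-1}]\tilde u$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) From $(1+D)^p=1$ we get
\begin{equation}\label{eq:Dp}
|D^pu(0)|_p\leq|p|_p\,\rho\,\|u\|_\rho\leq\rho^p\|u\|_\rho\,,
\end{equation}
which gives the first inequality. So the shift $1+D$ is an isometry, and $|D^ju(x)|_p\leq\rho^j\|u\|_\rho$ for all $j$ and $x$. Submultiplicativity follows from the Leibniz rule
\begin{equation}\label{eq:leib}
D^j(uw)(x)=\sum_i\binom jiD^iu(x+j-i)\,D^{j-i}w(x)\,.
\end{equation}
The third inequality follows from
\begin{equation}\label{eq:sum}
\sum_xu(x)=\sum_{j=0}^{p-1}\binom p{j+1}D^ju(0)\,.
\end{equation}
In the last claim, $|u(x)|_p=1$ for all $x$. Applying \eqref{eq:leib} with $w=1/u$ gives $|D^jw(x)|_p\leq\rho^j$ by induction on $j$.

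(b) We have $\|\omega^{bx}-1\|_\rho=\eps/\rho$ and $D^j\hat u(0)=\sum_x(\omega^{bx}-1)^ju(x)$. By (a), $\|\hat u\|_{\eps/\rho}\leq\rho^{p-1}\|u\|_\rho$. The same estimate for the inverse transform gives
\[
\|u\|_\rho\leq|p|_p^{-1}(\eps/\rho)^{p-1}\|\hat u\|_{\eps/\rho}=\rho^{-(p-1)}\|\hat u\|_{\eps/\rho}\,.
\]

(c) The description of the kernel is immediate. Shift invariance follows from $\|Du\|_\rho\leq\rho<1$, and multiplicativity then follows from \eqref{eq:leib}. Since $|p|_p<\rho^{p-1}$, the remaining claims follow from \eqref{eq:Dp}, \eqref{eq:sum} and $(p-1)!\equiv-1\pmod p$.
\end{proof}

\end{document}
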